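\documentclass{elsart3}
\usepackage{amsmath}

\begin{document}

\begin{frontmatter}

\title{Exact Bounds on Vortices and Competing States in Doped Mott Insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase fluctuation picture of underdoped cuprates needs vortices whose energy is set by the hole kinetic energy
$xt$ and not by the exchange $J$. Such vortices have been obtained only in approximate theories of particular cores.
I prove that in the $t$-$J$ model, at any temperature and for arbitrary exchange and density interactions, the free
energy per flux quantum $hc/2e$ is at most $xt$ times an explicit logarithmic factor. Unless the holes form large
clusters, this factor is of order unity when the densities of flux quanta and holes are comparable. It follows that
$hc/2e$ vortices are cheap if they are stable at any field that is not exponentially small, and that whatever state
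appears above $H_{c2}$ is nearly degenerate with the superconductor. The bounds give a quantitative test of the
staggered flux state.
\end{abstract}

\end{frontmatter}

A lightly doped Mott insulator has two energy scales. The spins are governed by the exchange $J$, which survives as
the hole concentration $x$ goes to zero. The charge is governed by $xt$, where $t$ is the hopping amplitude. The
superfluid stiffness follows the second scale, and it is widely believed that phase fluctuations therefore set $T_c$
in underdoped cuprates.\cite{uemura} Lee\cite{lee} pointed out a difficulty with this view. Phase coherence is
destroyed by vortices, and a conventional core, in which the gap closes, costs an energy of order $J$. He concluded
that the vortices must be ``cheap,'' with an energy of order $T_c\sim xt$, and that their cores must hold a competing
state nearly degenerate with the superconductor. His candidate was the staggered flux state.

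Later analyses of the data support the first conclusion. Core energies extracted from the penetration depth of thin
films\cite{benfatto} and from the Nernst effect\cite{wachtel} both scale roughly with $T_c$.

What does microscopic theory say? A first answer came from Sachdev and from Nagaosa and Lee.\cite{snl} In U(1)
slave-boson theory the $hc/2e$ vortex costs $J$, while a vortex of flux $hc/e$ disturbs only the holes and wins at
small $x$. Senthil and Fisher\cite{sf} reached the same conclusion in $Z_2$ gauge theory, and Wynn {\it et
al}.\cite{wynn} used the absence of $hc/e$ vortices in YBCO to limit the extra core energy of that theory. A second
answer is the SU(2) vortex of Lee and Wen,\cite{leewen} which carries $hc/2e$ and has a staggered flux core. It is
supported by unrestricted mean field calculations,\cite{whl} and the energy of its core state was estimated
variationally by Ivanov and Lee.\cite{il} More recent work finds Mott insulating cores in the Gutzwiller
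approximation,\cite{datta} and charge ordered cores and nearly degenerate density waves in SU(2) gauge
theories.\cite{zs,hs} All these calculations assume a particular state, and most rely on a saddle point or a similar
approximation. To my knowledge the scale $xt$ has not been established for vortices in the $t$-$J$ Hamiltonian itself.

I shall show that it follows from the constraint of no double occupation. Take $N$ sites of the square lattice, with
unit spacing, open boundaries and $xN$ holes, and let
\begin{equation}
H(b)=H_0-t\sum_{i\to j}e^{iA_{ij}}h_{ij}.
\label{H}
\end{equation}
The sum is over ordered nearest neighbor pairs, $t>0$, and the projected operator $h_{ij}=\sum_\sigma
c^\dagger_{i\sigma}c_{j\sigma}$ moves a hole from $i$ to $j$. The phase $A_{ij}$ is the line integral of a vector
potential ${\bf A}$ with curl $2\pi b$, so that $b$ is the flux per plaquette in units of $hc/e$. The term $H_0$ is
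any field independent, time reversal invariant operator that commutes with the occupation number of every site. It
may contain exchange of any strength and range, Coulomb repulsion and a random potential. If $f(b)$ is the free
energy per site at temperature $T\ge0$, the cost per flux quantum $hc/2e$ is
\begin{equation}
\epsilon(b)=\frac{f(b)-f(0)}{2b}.
\end{equation}
Two properties of the zero field state will enter. One is the kinetic energy, which I write as $-2NK$. The other is
$n(r)$, the mean number of other holes within a distance $r$ of a hole.

The main result is that for every $b>0$
\begin{equation}
\epsilon(b)\le\pi xt\Big[\frac12\ln_+\frac{x}{b}+\ln(1+n_0)+9\Big],
\label{main}
\end{equation}
where $\ln_+y=\max(\ln y,0)$ and $n_0=n(x^{-1/2})$. In addition, for $b\le1/9$,
\begin{equation}
\epsilon(b)\le\frac{\pi}{4}K\Big[\ln\frac1b+\frac32\Big],\qquad K\le2xt .
\label{rigid}
\end{equation}
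Neither bound contains $J$. The number $n_0$ is about $\pi$ for uncorrelated holes, and is of order unity unless the
holes gather into large clusters. At $b\sim x$, Eq.~(\ref{main}) then gives $\epsilon=O(xt)$ with no logarithm, which
is the scaling Lee required. Equation~(\ref{rigid}) misses this by a factor $\ln(1/x)$, but its constant is much
better and it is the one to use at experimental dopings.

The proof turns the $hc/e$ vortex of ref.~\cite{snl} into an operation on the exact equilibrium state. It extends the
phase twist argument by which the kinetic energy bounds the superfluid stiffness.\cite{ptr} I also use a singular
gauge transformation,\cite{ft} a vortex array like those used as trial functions for rotating condensates,\cite{cy}
and an amplitude that depends only on the nearest particle, as in Dyson's treatment of hard spheres.\cite{dyson} The
step that removes the factor $\ln(1/x)$ is to entangle the position of each vortex with the positions of the holes.

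Let $\rho$ be the Gibbs state of $H(0)$, or at $T=0$ the equal mixture of its ground states. Let $P_X$ project onto
states with holes on the set of sites $X$, and put $p_X={\rm Tr}\,P_X\rho$. Assign to every $X$ a unit vector $\Phi_X$
in an auxiliary Hilbert space, and take as the trial state
\begin{equation}
\rho'=\sum_{X,Y}\langle\Phi_Y|\Phi_X\rangle\,P_X\rho P_Y .
\label{trial}
\end{equation}
In terms of an orthonormal basis $|a\rangle$ this is $\sum_aM_a\rho M_a^\dagger$, with $M_a=\sum_X\langle
a|\Phi_X\rangle P_X$. Since $\sum_aM_a^\dagger M_a=\sum_aM_aM_a^\dagger=1$, the map is completely positive and
preserves both the trace and the identity. It cannot increase the relative entropy with respect to the completely
mixed state,\cite{lindblad} so the entropy of $\rho'$ is at least that of $\rho$. Every operator that commutes with
all the $P_X$ has the same average in the two states. In particular $\langle H_0\rangle$ is unchanged, and this is why
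$J$ drops out. (A Zeeman term would have zero average in $\rho'$, so that Eqs.~(\ref{main}) and (\ref{rigid}) also
hold in its presence.)

Only the hopping energy remains. Write $X\to Y$ when $Y$ is obtained from $X$ by moving a hole from $i$ to a neighbor
$j$, and let $\tau_{XY}={\rm Tr}\,P_Yh_{ij}P_X\rho$. Time reversal makes $\tau_{XY}$ real, and hence symmetric. Since
$\|h_{ij}\|=1$, the Schwarz inequality gives $|\tau_{XY}|\le\sqrt{p_Xp_Y}$. In the energy of $\rho'$ at field $b$,
each $\tau_{XY}$ is multiplied by $e^{iA_{ij}}\langle\Phi_Y|\Phi_X\rangle$. The Gibbs variational principle therefore
yields
\begin{equation}
f(b)-f(0)\le\frac{t}{2N}\sum_{X\to Y}\tau_{XY}D_{XY},
\label{master}
\end{equation}
where $D_{XY}=\|\Phi_Y-e^{iA_{ij}}\Phi_X\|^2$. By definition $t\sum\tau_{XY}=2NK$. There are at most $4xN$ hops out
of any $X$ and $|\tau_{XY}|\le(p_X+p_Y)/2$, so $K\le2xt$. Mutually orthogonal $\Phi_X$ give
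\begin{equation}
f(b)-f(0)\le2K,
\label{crude}
\end{equation}
which at $b=0$ also shows that $K\ge0$.

Next, place vortices on a square array of spacing $L=b^{-1/2}$, which need not be commensurate with the lattice. Let
${\bf v}$ be the periodic, divergence free field of zero mean whose curl is $-2\pi b$ plus a delta function of weight
$2\pi$ at each vortex. Then ${\bf A}+{\bf v}=\nabla\theta$, with $e^{i\theta}$ single valued. The simplest choice is
the pure phase $\Phi_X=\prod_{i\in X}e^{i\theta(i)}$. It gives $D_{XY}=2(1-\cos\alpha)$, where $\alpha$ is the line
integral of ${\bf v}$ from $i$ to $j$. Equation~(\ref{master}) holds for every position of the array, so it may be
averaged uniformly over that position. I denote this average by a bar. It makes all bonds equivalent, whether or not
$\rho$ is translation invariant, and gives
\begin{equation}
f(b)-f(0)\le2K(1-\gamma),\qquad\gamma=\overline{\cos\alpha}.
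\label{gam}
\end{equation}

To estimate $\gamma$, note that the Fourier coefficient of $v_x$ at the wavevector $\kappa(\mu,\nu)$, with
$\kappa=2\pi/L$, has modulus $|\nu|/[L(\mu^2+\nu^2)]$. Integration along a bond in the $x$ direction multiplies it by
$s_\mu=\sin(\mu\kappa/2)/(\mu\kappa/2)$, up to a phase. Thus
\begin{equation}
\overline{\alpha^2}=b\sum_{(\mu,\nu)\ne0}\frac{\nu^2s_\mu^2}{(\mu^2+\nu^2)^2}.
\end{equation}
For $\mu=0$ the sum over $\nu$ is $\pi^2/3$. For $\mu\ne0$ it is $(\pi s_\mu^2/2|\mu|)(\coth y-y/\sinh^2y)$ with
$y=\pi|\mu|$, and the last factor is less than one because $e^{-y}\sinh y<y$. Hence $\overline{\alpha^2}\le\pi
b(\pi/3+S)$, with $S=\sum_{\mu\ge1}s_\mu^2/\mu$. Integrating $\sum_{\mu\ge1}\cos(\mu q)/\mu=-\ln[2\sin(q/2)]$ twice
gives
\begin{align}
S&=-\frac{2}{\kappa^2}\int_0^\kappa(\kappa-q)\ln\Big[2\sin\frac q2\Big]dq\nonumber\\
&\le\frac32-\ln\kappa+\frac{\kappa^2}{120}.
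\end{align}
Here I used $\ln[2\sin(q/2)]\ge\ln q-q^2/20$, which holds for $q\le2\pi/3$ and so covers $b\le1/9$. Since
$\pi/3+3/2-\ln2\pi+\pi^2/270<3/4$,
\begin{equation}
1-\gamma\le\frac12\overline{\alpha^2}\le\frac{\pi b}{4}\Big[\ln\frac1b+\frac32\Big].
\label{gbound}
\end{equation}
Together with Eq.~(\ref{gam}) this proves Eq.~(\ref{rigid}).

The logarithm in Eq.~(\ref{rigid}) extends down to the lattice spacing, because holes pass arbitrarily close to the
vortices. The usual remedy is to expel the holes from the core. This would change $\langle H_0\rangle$ by an amount
that is unknown for a strongly correlated state. Instead I leave the holes where they are and let each vortex avoid
them.

For this purpose pointwise bounds on ${\bf v}$ are needed. With a complex coordinate $z$ centered on a vortex,
$v_y+iv_x=\zeta(z)-\pi bz^*$, where $\zeta$ is the Weierstrass function of the array. By fourfold symmetry,
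\begin{equation}
v_y+iv_x=\frac1z-\pi bz^*+\sum_{\omega\ne0}\frac{z^3}{z^4-\omega^4},
\end{equation}
where $\omega$ runs over the array. Since $\sum|\omega|^{-4}<6.1/L^4$, the last term is at most $7|z|/4L^2$ in
modulus for $|z|\le L/2$. The first two terms combine to $(1-\pi|z|^2/L^2)/z$. In this range of $z$ it follows that
\begin{equation}
|{\bf v}|\le\frac1{|z|},\qquad|{\bf v}-\nabla\arg z|\le\frac{5|z|}{L^2}.
\label{vb}
\end{equation}
The components of ${\bf v}$ are harmonic away from the vortices, so the maximum principle gives $|{\bf v}|\le2/L$ in
the corners of the unit cell. The integral of $|{\bf v}|^2$ over the part of the cell with $|z|>R$ is therefore at
most
\begin{equation}
2\pi\ln\frac{L}{2R}+4-\pi\le2\pi\ln\frac LR .
\label{outer}
\end{equation}

Now draw a disc of radius $R$ around each vortex, with $1\le R\le L/4$. No bond can meet two discs. The vortex may be
moved to any point $w$ with $|w|<R/2$ by adding to $\theta$ the function
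\begin{equation}
\varphi_w(z)=\arg\big[(1-w/z)(R^2-w^*z)\big]
\end{equation}
inside the disc. The bracket is positive on $|z|=R$, so $\varphi_w$ joins continuously to zero outside. The new flow
is ${\bf v}_w={\bf v}+\nabla\varphi_w$. Inside the disc it equals $\nabla\arg(z-w)+{\bf u}$, where ${\bf u}$ is the
sum of $\nabla\arg(R^2-w^*z)$ and ${\bf v}-\nabla\arg z$. The square of the first term integrates to
$-\pi\ln(1-|w|^2/R^2)\le\pi\ln(4/3)$, as one sees by expanding $\ln(1-w^*z/R^2)$. By Eq.~(\ref{vb}) the square of
the second integrates to at most $25\pi/512$. The triangle inequality then gives
\begin{equation}
\int_{|z|<R}|{\bf u}|^2\,d^2z<2 .
\label{u}
\end{equation}

The wavefunction of the vortex is chosen to vanish at every hole. With $n=n(3R)$, define
\begin{equation}
\eta_w(z)=\min\Big(1,\frac{|z-w|}{\ell}\Big),\qquad\ell=\frac{R}{4\sqrt{1+n}},
\end{equation}
and
\begin{equation}
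g_X(w)=\Big[\min_{i\in X}\eta_w(i)\Big]\prod_{i\in X}e^{i\varphi_w(i)}.
\end{equation}
Let $\|g_X\|^2=\langle|g_X|^2\rangle_w$, where $\langle\cdots\rangle_w$ is the uniform average over $|w|<R/2$. Only
holes inside the disc affect $g_X$. The vectors to be used in Eq.~(\ref{trial}) are
\begin{equation}
\Phi_X=\prod_{i\in X}e^{i\theta(i)}\bigotimes_{\rm discs}\frac{g_X}{\|g_X\|}.
\end{equation}

There are two kinds of hops in Eq.~(\ref{master}). If the bond meets no disc, then as before
$D_{XY}=2(1-\cos\alpha)$. This is at most $\int({\bf v}\cdot{\bf e})^2dl$, where ${\bf e}$ is the direction of the
bond. The averaged contribution to $D_{XY}$ is the same for all bonds, and by Eq.~(\ref{outer}) it is at most $\pi
b\ln(L/R)$. Since $K\ge0$, these hops add at most $(\pi/2)K\ln(L/R)$ to $\epsilon$.

If the bond meets a disc, only the factor belonging to that disc changes. For any two vectors with directions $\hat
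g$ and $\hat g'$ one has $\|g-g'\|^2\ge\|g\|\|g'\|\|\hat g-\hat g'\|^2$, so that
\begin{equation}
D_{XY}\le\frac{\|e^{i\alpha}g_Y-g_X\|^2}{\|g_X\|\,\|g_Y\|}.
\label{D}
\end{equation}
To bound the numerator, fix $w$ and slide the moving hole along the bond, which almost surely misses the points $0$
and $w$. The modulus of $g$ is the smaller of $\eta_w(z)$ and a constant, so neither it nor its slope exceeds that of
$\eta_w$ in magnitude. The phase of $e^{i\alpha}g$ advances at the rate ${\bf v}_w\cdot{\bf e}$. By the Schwarz
inequality the numerator is at most
\begin{equation}
d_{ij}=\Big\langle\int_i^j\!\big[({\bf e}\cdot\nabla\eta_w)^2+\eta_w^2({\bf e}\cdot{\bf v}_w)^2\big]dl\Big\rangle_w .
\end{equation}
This is symmetric in $i$ and $j$ and does not depend on the other holes. I set $d_{ij}=0$ for bonds that meet no disc.

To bound the denominator, let $M$ be the number of holes within $3R/4$ of the center, these being the only ones that
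can reduce $|g_X|$. For $q<1$, the fraction of points $w$ at which $|g_X|^2<q$ is at most $yq$, where
$y=4M\ell^2/R^2$. Hence
\begin{equation}
\|g_X\|^2\ge\int_0^1\max(1-yq,0)\,dq\ge\frac1{1+2y}.
\end{equation}
The moving hole $i$ lies within $R+1\le2R$ of the center. Thus $M\le1+n_i(X)$, where $n_i(X)$ counts the other holes
within $3R$ of $i$, and
\begin{equation}
\|g_X\|^{-2}\le\lambda_i(X)\equiv1+\frac{1+n_i(X)}{2(1+n)}.
\end{equation}
The weight $\lambda_i$ does not depend on the position of the array, and the definition of $n$ gives
$\sum_Xp_X\sum_{i\in X}\lambda_i=3xN/2$. Now insert Eq.~(\ref{D}) in Eq.~(\ref{master}) and use
\begin{equation}
\frac{2|\tau_{XY}|}{\|g_X\|\|g_Y\|}\le\frac{p_X}{\|g_X\|^2}+\frac{p_Y}{\|g_Y\|^2}.
\end{equation}
The two terms contribute equally, since every hop occurs together with its reverse. The second kind of hop therefore
adds to $f(b)-f(0)$ at most
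\begin{equation}
\frac{t}{2N}\sum_Xp_X\sum_{i\in X}\lambda_i(X)\sum_j\overline{d_{ij}} .
\label{inner}
\end{equation}

When the array is shifted, each point of a bond samples the unit cell uniformly, and a bond that meets a disc lies
within $|z|\le2R$. Summing over the four directions gives $\sum_j\overline{d_{ij}}\le2bI$, where
\begin{equation}
I=\Big\langle\int_{|z|<2R}\big[|\nabla\eta_w|^2+\eta_w^2|{\bf v}_w|^2\big]d^2z\Big\rangle_w .
\end{equation}
The gradient term equals $\pi$. By Eq.~(\ref{vb}) the ring $R<|z|<2R$ gives at most $2\pi\ln2$. Inside the disc
$|{\bf v}_w|^2\le\frac43|z-w|^{-2}+4|{\bf u}|^2$. The function $\eta_w^2/|z-w|^2$ does not increase with $|z-w|$, so
its integral over the disc is largest for $w=0$, where it is $\pi+2\pi\ln(R/\ell)$. With Eq.~(\ref{u}),
\begin{align}
I&\le\pi+2\pi\ln2+\frac43\Big[\pi+2\pi\ln\frac R\ell\Big]+8\nonumber\\
&\le10\pi+\frac{4\pi}3\ln(1+n).
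\end{align}
Expression (\ref{inner}) adds at most $3xtI/4$ to $\epsilon$. Collecting both kinds of hops, I obtain for $1\le R\le
L/4$
\begin{align}
\epsilon(b)\le{}&\frac\pi2K\ln\frac LR\nonumber\\
&+\pi xt\Big[\ln\big(1+n(3R)\big)+\frac{15}2\Big].
\label{soft}
\end{align}

It remains to choose $R$. If $x\le1/9$ and $b\le1/16$, take the smaller of $x^{-1/2}/3$ and $L/4$. Then $n(3R)\le
n_0$ and $\ln(L/R)\le\ln4+\frac12\ln_+(x/b)$, and Eq.~(\ref{main}) follows from $K\le2xt$. In the other cases with
$b\le1/9$, one has $\ln L\le\ln4+\frac12\ln_+(x/b)$, and Eq.~(\ref{main}) follows from Eq.~(\ref{rigid}). For $b>1/9$,
Eq.~(\ref{crude}) gives $\epsilon\le18xt$. This completes the proof. Second and third neighbor hopping can be included
by the same steps, since a hop of length $d$ acquires a factor $d^2$ in the Schwarz inequality.
Equation~(\ref{soft}) then holds for $R\ge2$, with $K$ replaced by $2xt$ and then $t$ by $t+2|t'|+4|t''|$.

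How much room is there for improvement? The proof applies equally to spinless fermions. For $H_0=0$ and $x\le b\ll1$
they occupy the lowest Landau level, at $2\pi bt$ above the band edge, while at zero field their mean energy is $2\pi
xt$. Thus $\epsilon\simeq\pi xt(1-x/b)$, and the scale $xt$ cannot be lowered. Nor can the logarithm of the field be
removed, because London theory gives $\epsilon\simeq(\pi/2)\rho_s\ln(1/b)$ at small $b$ for a pair phase stiffness
$\rho_s$. If $\rho_s$ takes its largest possible value $K/4$,\cite{ptr} Eq.~(\ref{rigid}) is too large by only a
factor of two as $b\to0$.

I now turn to the consequences, beginning with the core energy $E_c$. Suppose that at some field $b_1$ the equilibrium
state consists of $hc/2e$ vortices with separate cores, as it does in the cuprates. Then $\epsilon(b_1)$ is $E_c$ plus
the positive energy of the superflow, and $E_c$ is bounded by the right side of Eq.~(\ref{main}) at $b_1$. Take $n_0$
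of order unity. If the cores are no larger than the spacing between holes, the vortex state can extend to $b_1\sim x$,
and then $E_c=O(xt)$. If it extends only to $b_1\sim x^2$, as proposed in ref.~\cite{leewen}, then
$E_c=O(xt\ln(1/x))$. Conversely, vortices with $E_c\sim J$ can be stable at small $x$ only for
\begin{equation}
b_1\le x(1+n_0)^2\,e^{18-2E_c/\pi xt}.
\end{equation}
Cheapness is therefore implied by the stability of the vortices, whatever their cores contain. Note also that the
trial state has exactly the spin and density correlations of the zero field state. No competing order had to be
introduced to admit flux at a cost of order $xt$. Where a competing core is needed, its role is to let two $hc/2e$
vortices do better than one $hc/e$ vortex.

The second consequence is that a nearly degenerate competing state must exist. Let $\sigma$ be an equilibrium state of
Eq.~(\ref{H}) at a field $b\le1/9$. It may break a symmetry, in which case what follows holds per site as
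$N\to\infty$. Apply Eq.~(\ref{trial}) to $\sigma$ with $\Phi_X=\prod_{i\in X}e^{-i\theta(i)}$, and average over the
position of the array. The resulting state has the same spin and density correlations as $\sigma$, no less entropy,
and pair correlations of no greater modulus. Since ${\bf v}$ is odd, $\overline{\sin\alpha}=0$, and the new average of
$h_{ij}$ is $\gamma e^{iA_{ij}}{\rm Tr}\,h_{ij}\sigma$. Every bond current and bond kinetic energy is thus carried
over to zero field, multiplied by $\gamma$. This costs at most $4xt(1-\gamma)$ per site. Adding Eq.~(\ref{gam}) and
using Eq.~(\ref{gbound}), I find that the zero field free energy of the new state exceeds $f(0)$ by at most
\begin{equation}
\delta(b)=2\pi xt\,b\Big[\ln\frac1b+\frac32\Big]
\label{delta}
\end{equation}
per site. Whatever order appears above $H_{c2}$, be it stripes, antiferromagnetism or staggered flux, is therefore
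available at zero field within $\delta(b_{c2})$ of the superconductor. For $b_{c2}\sim x^2$ this is of order
$x^3t\ln(1/x)$. No SU(2) or SO(5) symmetry is needed to explain the near degeneracy.

The same bounds test particular candidates. Suppose that at zero field a proposed normal state lies an energy
$\varepsilon_c$ per site above some superconducting trial state. It lies at least as far above the true ground state.
A state with the same exchange and kinetic energies can then be the ground state at field $b$ only if
\begin{equation}
\varepsilon_c\le\frac\pi2Kb\Big[\ln\frac1b+\frac32\Big],
\label{test}
\end{equation}
or else $b>1/9$. For the staggered flux state, mean field theory gives $\varepsilon_c\propto x^{3/2}$,\cite{leewen}
while the projected wavefunctions cited in ref.~\cite{lee} give an $\varepsilon_c$ roughly linear in $x$.\cite{il} By
Eq.~(\ref{test}), the first requires $b\ln(1/b)$ to be at least of order $x^{1/2}$, and the second requires a field
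that stays finite as $x\to0$. Neither allows this state to be reached at $b\sim x^2$, or even at $b\sim x$.

Ivanov and Lee express their result through a length $\xi$, such that $\varepsilon_c=K/8\xi^2$ in the present notation,
and find $\xi$ of order one. As an illustration, take their variational $K$ for the exact one and a lattice constant
of 3.85~\AA. Equation~(\ref{test}) then requires about 380~T for $\xi=1$ and 75~T for $\xi=2$. The value of $H_{c2}$
inferred for YBCO near $x=0.12$ is about 24~T.\cite{gris} Ivanov and Lee noted that their $\xi$ is too short, and
pointed to the neglected energy of the core boundary. Equation~(\ref{test}) holds whatever that energy may be. It does
not exclude staggered currents. It shows that if they appear in the $t$-$J$ model at such a low field, they belong to
a state of substantially lower energy than the projected staggered flux wavefunction.

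Two of the inequalities can be compared with experiment without identifying the core. Equation~(\ref{rigid}) limits
the area under the diamagnetic magnetization curve by the kinetic energy, which is measured by the low frequency
optical weight, and it does so above as well as below $T_c$. Equation~(\ref{delta}) limits field induced order. If
imposing a spin, charge or current order of amplitude $m$ at zero field costs at least $m^2/2\chi$ per site, then the
amplitude induced by an orbital field obeys $\gamma^2m^2\le2\chi\delta(b)$. The $B\ln(1/B)$ growth of the neutron
intensity, which Demler, Sachdev and Zhang\cite{dsz} obtained from an order parameter theory, is thus the fastest
possible under this condition. This applies in particular to the $(\pi,\pi)$ peak from orbital currents proposed in
ref.~\cite{lee}.

Finally, I should state what has not been proved. The trial vortices carry $hc/e$. That the $t$-$J$ model
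superconducts, and that it prefers $hc/2e$ vortices, are assumptions in the statement about $E_c$, although
Eqs.~(\ref{main}), (\ref{rigid}) and (\ref{delta}) do not use them. The bounds do not select the state in the core.
They separate the vortex energy from $J$ only as $x\to0$, since at $x=0.1$ and $t=3J$ even $\pi xt$ is close to $J$. At
such dopings their quantitative content lies in Eqs.~(\ref{delta}) and (\ref{test}), where the smallness of $b$ makes
them restrictive.

\end{document}
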